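\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Laurent polynomials with regular coefficients]{Isotropic reductive groups over Laurent polynomials with regular coefficients}
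\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 20G35, 11E72, 13C10}
\keywords{isotropic reductive group, loop group, Laurent polynomials, $G$-torsor, Quillen patching, torsion primes}

\begin{abstract}
Let $A$ be a regular domain with fraction field $k$, and let $G$ be a reductive group over
$R=A[x_1^{\pm1},\ldots,x_n^{\pm1}]$, not necessarily defined over $A$. We exclude a finite set of
positive characteristics of $k$, depending on $G$, and put no condition on the residue characteristics.
If $A$ is a Dedekind domain, we prove that isotropy of $G$ over $k((x_1))\ldots((x_n))$ forces $G$ to be an
isotropic loop group over $R$, and that its generically trivial torsors are then trivial when $A$ is semilocal.
If $A$ is a Dedekind domain or contains a field, and $G$ is totally isotropic, we prove that a $G$-torsor
over $R$ is trivial as soon as it is trivial over $A((x_1))\ldots((x_n))$. For fields of characteristic $0$
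these results are due to A.~Stavrova. For every simple type, the descent of isotropy fails in each excluded characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a regular domain with fraction field $k$ of characteristic $p\ge 0$, and let $G$ be a reductive
group scheme over $R=A[x_1^{\pm1},\ldots,x_n^{\pm1}]$. Put $K=k(x_1,\ldots,x_n)$. For a ring $B$ and
$\eps\in\{\pm1\}^n$, put
$$
F_\eps(B)=B((x_1^{\eps_1}))\ldots((x_n^{\eps_n})),\qquad F(B)=B((x_1))\ldots((x_n)).
$$
The group $G$ has \emph{isotropic rank $\ge1$} if each of its non-trivial normal semisimple subgroups contains $\Gm$.
It is \emph{totally isotropic} if this holds Zariski-locally on the base.

When $A=k$ is a field of characteristic $0$, V.~Chernousov, P.~Gille and A.~Pianzola~\cite{CGP17} reduced the
classification of $G$-torsors to that of Zariski-locally trivial ones, and conjectured that the latter are trivial
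for isotropic loop groups. A.~Stavrova proved this in the following stronger form.

\begin{thm*}\cite[Theorem 1.2]{St21}
Let $A=k$ and $p=0$. Having isotropic rank $\ge1$ over $R$, over $K$ and over $F(k)$ are equivalent properties of $G$.
They imply that $G$ has a maximal $R$-torus, and that $H^1(R\otimes_kB,G)\to H^1(K\otimes_kB,G)$ has trivial kernel for all
regular $k$-algebras $B$.
\end{thm*}

In positive characteristic there are results for constant groups with $n=1$ and $p$ good~\cite{CGP12}, and for torsors
that are assumed to be loop or toral~\cite{CGP24,Gi24}. For regular coefficient rings containing a field, the work
on the Bass--Quillen and Nisnevich conjectures~\cite{St22,Fe,Ce24} applies to groups defined over $A$.
Even then a new difficulty appears. R.~G.~Swan~\cite[\S2]{Sw} found vector bundles over $A[x^{\pm1}]$ that are trivial
locally on $A$ but are not extended from $A$, so that Quillen patching fails for Laurent polynomials.

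We treat groups that are only defined over $R$. For an irreducible root system $\Phi$, let $S(\Phi)$ be
Serre's set of torsion primes~\cite[\S2.2]{Se}. It consists of the primes dividing $2(r+1)$ for $A_r$, and equals
$\{2\}$ for $B_r$, $C_r$, $G_2$ and $D_r$ ($r\ge5$), $\{2,3\}$ for $D_4$, $F_4$, $E_6$, $E_7$, and $\{2,3,5\}$ for $E_8$.
We call $p$ \emph{admissible} for $G$ if $p=0$, or if
\begin{itemize}
\item $p\notin S(\Phi)$ for every irreducible component $\Phi$ of the root system of $G$, and
\item $G_K$ becomes an inner form of a split group over a Galois extension of degree prime to $p$.
\end{itemize}
For absolutely simple groups the first condition implies the second. Fields count as Dedekind domains, and loop groups
are defined in Definition~\ref{def:loop}.

\begin{thm}\label{thm:ded}
Let $A$ be a Dedekind domain, and let $G$ be a reductive $R$-group for which $p$ is admissible.
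\begin{enumerate}
\item If $G$ has isotropic rank $\ge1$ over one of the rings $R$, $K$, $F(k)$, then it does over all three,
and $G$ is a loop group.
\item If, in addition, $A$ is semilocal, then $G$ contains a maximal $R$-torus, and the map
$H^1(R,G)\to H^1(F(k),G)$ has trivial kernel. In particular, $H^1_{Zar}(R,G)=1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:reg}
Let $A$ be a regular domain that contains a field or has dimension $\le1$. Let $G$ be a totally isotropic
reductive $R$-group for which $p$ is admissible.
\begin{enumerate}
\item The map $H^1(R,G)\to H^1(F(A),G)$ has trivial kernel.
\item For every $A$-algebra $B$, the map
$$
H^1(R\otimes_AB,G)\to\prod_{\eps\in\{\pm1\}^n}H^1(F_\eps(B),G)
$$
has trivial kernel.
\end{enumerate}
\end{thm}

If $A=k$, the ring $K\otimes_kB$ maps to every $F_\eps(B)$. Thus we recover Stavrova's theorem, now in all admissible
characteristics and for arbitrary $B$. Since the residue characteristics of $A$ are unrestricted,
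Theorem~\ref{thm:ded} applies to every reductive group over $\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$ or
$\ZZ_\ell[x_1^{\pm1},\ldots,x_n^{\pm1}]$. For absolutely simple groups its condition on $p$ is optimal.

\begin{thm}\label{thm:sharp}
For every irreducible root system $\Phi$ and every $p\in S(\Phi)$ there are a field $k$ of characteristic $p$ and an adjoint
group of type $\Phi$ over $k[x]$ that is isotropic over $k((x))$ and anisotropic over $k(x)$.
\end{thm}

Passing to non-constant groups also turns triviality of a kernel into injectivity. Here $p$ is arbitrary.

\begin{cor}\label{cor:inj}
Let $A$ be a regular domain containing a field, and let $G$ be a totally isotropic reductive $A$-group. Then
$H^1_{Zar}(R,G)\to H^1(F(A),G)$ is injective. In particular, finitely generated projective $R$-modules that become
isomorphic over $F(A)$ are isomorphic.
\end{cor}

Theorem~\ref{thm:ded} is false in dimension $2$, already for $n=0$: if $P$ is an indecomposable projective module of rank $2$,
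then $\PGL(P)$ is generically split and has no proper parabolic subgroup. We do not prove it for semilocal $A$ of higher
dimension, where it would include a case of the conjecture of Colliot-Th\'el\`ene and Panin on parabolic subgroups.
We also do not prove Theorem~\ref{thm:reg} in mixed characteristic and dimension $\ge2$. The only missing input there is
Lemma~\ref{lem:local}.

The main new tool is Theorem~\ref{thm:patch}, which shows over any ring that triviality over Laurent series restores
Quillen patching for Laurent polynomials. Its proof uses the simplicial method of M.~Schlichting~\cite{Sch} and of A.~Asok,
M.~Hoyois and M.~Wendt~\cite{AHW}. With it, Stavrova's ``diagonal argument''~\cite[Lemma 4.1]{St16} is needed
only Zariski-locally on $R$, and this local form holds without assuming that $G$ is a loop group.
The loop structure in Theorem~\ref{thm:ded} comes from fixed points in buildings, as in~\cite{Gi02,GP},
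and from purity in dimension $2$.

\section{Preliminaries on reductive groups and loop groups}

Rings are commutative, and $H^1$ denotes \'etale cohomology. A parabolic subgroup is \emph{strictly proper} if its image in
every simple adjoint factor of every geometric fibre is proper. A reductive group over a domain has isotropic rank $\ge1$
if and only if it has a strictly proper parabolic subgroup. Indeed, a cocharacter defines a parabolic subgroup. Conversely,
a parabolic subgroup over a ring has a Levi subgroup~\cite[XXVI, 2.3]{SGA3}, and the sum of the coroots belonging to the
unipotent radical is a canonical central cocharacter of the Levi subgroup.

For any ring $C$, torsors over $C[t^{\pm1}]$ and $C[[t]]$ can be glued along an isomorphism over
$C((t))$~\cite[Lemma 2.2.11]{BC}. We also use the following known results.

\begin{thm}\label{thm:known}
Let $H$ be a reductive group over a ring $C$.
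\begin{enumerate}
\item\label{k:Q} \cite[Corollary 5.1.5]{Ce22} An $H$-torsor over $C[s_1,\ldots,s_m]$ is extended from $C$ if this is true
Zariski-locally on $\Spec C$.
\item\label{k:H} \cite[Theorem 4.2]{CF} If $H$ is totally isotropic, an $H$-torsor over $\Pro^1_C$ that is trivial at $\infty$
is trivial over $\Aff^1_C$.
\item\label{k:BQ} \cite[Corollary 5.5]{St22}, \cite[Theorem 1.5]{Ce24} If $C$ is a regular domain containing a field and $H$ is
totally isotropic, generically trivial $H$-torsors over $C[t]$ are extended from $C$.
\item\label{k:N} \cite{Fe}, \cite[Theorem 1.3]{Ce24} If $(C,\mathfrak m)$ is a regular local ring containing a field,
$r\in\mathfrak m\setminus\mathfrak m^2$, and $H$ is totally isotropic, generically trivial $H$-torsors over $C[1/r]$ are trivial.
\item\label{k:G} \cite[Theorem 1]{Guo} If $C$ is a semilocal Dedekind domain, generically trivial $H$-torsors over $C$ are trivial.
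\item\label{k:P} \cite[Th\'eor\`eme 6.13]{CTS} If $C$ is a regular domain of dimension $2$, an $H$-torsor defined outside a closed subset
of codimension $2$ extends to $\Spec C$.
\item\label{k:RR} \cite{RR,Gi02} If $C$ is a field with separable closure $C_s$, an $H$-torsor over $C[t]$ that is trivial over
$C_s[t]$ is extended from $C$.
\item\label{k:S} \cite[Th\'eor\`eme $4''$]{Se}, \cite[Th\'eor\`eme 5.2.5]{Gi19} If $C$ is a field, $H$ is split adjoint of irreducible
type $\Phi$, $\operatorname{char}C\notin S(\Phi)$, and $\operatorname{cd}_\ell(C)\le1$ for all $\ell\in S(\Phi)$, then $H^1(C,H)=1$.
\end{enumerate}
\end{thm}

Let $N\ge1$ be non-zero in $A$. Put $\mu=\mu_N^n$ and $R'=A[y_1^{\pm1},\ldots,y_n^{\pm1}]$, where $y_i^N=x_i$.
Then $\Spec R'\to\Spec R$ is a $\mu$-torsor for the fppf topology.

\begin{defn}\label{def:loop}
If $\mu$ acts on a reductive $A$-group $H$ by group automorphisms, then $H_{R'}$ descends to a reductive $R$-group $L(H)$.
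Groups of this form are called \emph{loop groups}.
\end{defn}

Over a field of characteristic $0$ these are the loop reductive groups of~\cite{GP}. Note that $N$ need not be invertible in $A$.
The construction $L$ also applies to $\mu$-stable subgroups of $H$ and to equivariant $H$-torsors.

We say that objects over $C[t^{\pm1}]$ are isomorphic, or trivial, \emph{locally on $C$}, if they are so over $C_a[t^{\pm1}]$
for all $a$ in a set generating the unit ideal. By finite presentation, this can be checked over the local rings of $C$.

\begin{defn}\label{def:ti}
Let $A$ be any ring. For $N\ge1$, let $m_i\colon R\to R[t^{\pm1}]$ send $x_i$ to $x_it^N$ and fix $A$ and the other variables.
A reductive $R$-group $G$ is \emph{locally translation invariant} if, for some $N$ and all $i$, the groups $m_i^*G$ and
$G_{R[t^{\pm1}]}$ are isomorphic locally on $R$.
\end{defn}

We may always replace $N$ by a multiple. The property survives base change in $A$, and also the absorption of some variables
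into $A$. Loop groups have it, because $m_i$ lifts to the $\mu$-equivariant map $y_i\mapsto y_it$. This is the diagonal argument.

We need two facts on \'etale coverings and isomorphisms. First, over a field $k$, a Galois covering of $\Spec k[x_1^{\pm1},\ldots,x_n^{\pm1}]$
of degree prime to $p$ is dominated by a \emph{Kummer covering} $k'[y_1^{\pm1},\ldots,y_n^{\pm1}]$, where $p\nmid N$ and $k'/k$ is finite
Galois and contains the $N$-th roots of unity~\cite[XIII]{SGA1}. (If $p=0$, all conditions of coprimality to $p$ are empty.)
So if $p$ is admissible, $G$ becomes an inner form of a split group over a Kummer covering. The same holds for $L(H)$, since $H_k$ splits over some $k'$.

Second, for reductive groups $G_1,G_2$ over a regular domain, $\Isom(G_1,G_2)$ is a $G_1^{ad}$-torsor over a twisted constant scheme $I$,
and $I$ is a disjoint union of finite \'etale schemes~\cite[XXIV, \S1, and X, \S5]{SGA3}. The preimage of a section of $I$ is a
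$G_1^{ad}$-torsor that twists $G_1$ into $G_2$.

\begin{lem}\label{lem:inner}
Let $G_1,G_2$ be reductive groups over a regular domain $C$.
\begin{enumerate}
\item If they are generically isomorphic, then $G_2$ is the twist of $G_1$ by a generically trivial $G_1^{ad}$-torsor.
\item Let $C=R$, and let both groups become inner forms of split groups over a Kummer covering of $R\otimes_Ak$. If they are isomorphic over $F(A)$,
then $G_2$ is the twist of $G_1$ by a $G_1^{ad}$-torsor that is trivial over $F(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
A generic section of $I$ extends over $C$ by normality, which gives (1). In (2), the scheme $I$ becomes constant over a Kummer covering.
This covering stays connected over $F(k)$. Hence $I(R)=I(R\otimes_Ak)=I(F(k))$. As $I(F(A))\to I(F(k))$ is injective, the point of $I(F(A))$
defined by the isomorphism comes from $I(R)$.
\end{proof}

The group $\mu$ is diagonalizable, so its higher cohomology with coefficients in any representation vanishes. Its fixed points on a smooth affine
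scheme form a smooth scheme. If it acts on a reductive group $H$, then the fibrewise identity component $(H^\mu)^\circ$ is reductive, and is
open and closed in $H^\mu$; see~\cite[A.8.10, A.8.12]{CoGP} and~\cite[Proposition 3.1.3]{Co}.

Let $\mu$ act on a regular domain $C$. By an \emph{equivariant object} we mean either a reductive group with a compatible $\mu$-action, or an equivariant
torsor under a fixed such group over $C$.

\begin{lem}\label{lem:equiv}
\begin{enumerate}
\item If $\dim C\le2$, an equivariant object over a $\mu$-stable open set $V$ with complement of codimension $\ge2$ extends to $\Spec C$.
\item If $C$ is complete with respect to a $\mu$-stable prime ideal $\mathfrak a$, then equivariant objects over $C$ that are isomorphic modulo
$\mathfrak a$ are isomorphic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Torsors extend by Theorem~\ref{thm:known}\eqref{k:P}. The quasi-split inner form of a reductive group extends by Zariski--Nagata purity,
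and hence so does the group itself. The extension is smooth and affine, so its coordinate ring is the ring of functions on its part over $V$.
Thus it inherits the $\mu$-action.

(2) The scheme of isomorphisms is smooth. The lifts of an equivariant section from $C/\mathfrak a^r$ to $C/\mathfrak a^{r+1}$ form an equivariant
torsor under a representation of $\mu$, so one of them is equivariant. All these lifts lie in one affine component, and we pass to the limit.
\end{proof}

\section{A local-global principle for Laurent polynomials}

For a ring $C$, let $C[\Delta^\bullet]$ be the simplicial ring with $C[\Delta^m]=C[s_0,\ldots,s_m]/(\sum s_i-1)$.

\begin{lem}\label{lem:weq}
Let $H$ be a totally isotropic reductive group over a ring $C$. Then the inclusion of simplicial groups
$$
\cP=H\bigl(C[\Delta^\bullet][t^{\pm1}]\bigr)\to\cQ=H\bigl(C[\Delta^\bullet]((t))\bigr)
$$
is a weak equivalence.
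\end{lem}
\begin{proof}
For a $C$-algebra $D$, an element of $H(D((t)))$ glues two trivial torsors to a torsor over $\Pro^1_D$ that is trivial outside $t=0$.
By Theorem~\ref{thm:known}\eqref{k:H}, it is trivial over $\Aff^1_D$. This gives the known decomposition
$H(D((t)))=H(D[t^{\pm1}])\,H(D[[t]])$.

Let $U\subset H(C[\Delta^\bullet][[t]])$ and $U_0\subset H(C[\Delta^\bullet][t])$ be the kernels of evaluation at $t=0$. Then $\cQ=\cP U$ and
$\cP\cap U=U_0$, so $\cP\backslash\cQ\cong U_0\backslash U$. The substitution $t\mapsto st$ is a natural $\Aff^1$-homotopy from the trivial map to
the identity, so $U$ and $U_0$ are contractible. The projection of a simplicial group onto a coset space is a Kan fibration.
Hence $U_0\backslash U$ is contractible, and the fibration $\cP\to\cQ\to\cP\backslash\cQ$ gives the claim.
\end{proof}

\begin{lem}\label{lem:exc}
Let $B$ be a ring, $G$ a reductive $B[t^{\pm1}]$-group, and $E$ a $G$-torsor. For a $B$-algebra $C$, put $\cP(C)=E(C[\Delta^\bullet][t^{\pm1}])$.
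If $a,b\in C$ generate the unit ideal, then $\cP(C)$ is the homotopy fibre product of $\cP(C_a)$ and $\cP(C_b)$ over $\cP(C_{ab})$.
\end{lem}
\begin{proof}
We may assume that $\cP(C_a)$ and $\cP(C_b)$ are non-empty. Each non-empty $\cP(D)$ is a principal homogeneous space under the simplicial group
$\cG(D)=G(D[\Delta^\bullet][t^{\pm1}])$. Define
$$
\delta\colon\cP(C_a)\times\cP(C_b)\to\cG(C_{ab})\qquad\text{by}\qquad e_2=e_1\,\delta(e_1,e_2).
$$
The fibre of $\delta$ over $1$ is $\cP(C)$, and its homotopy fibre is the homotopy fibre product in question. So it suffices to show that $\delta$ is a
Kan fibration. It is an orbit map of $\cG(C_a)\times\cG(C_b)$, and therefore a Kan fibration onto its image.

An $m$-simplex $g$ of $\cG(C_{ab})$ glues two trivial torsors to a torsor $E_g$ over $C[\Delta^m][t^{\pm1}]$. It lies in the image of $\delta$ if and
only if $E_g$ is isomorphic to the pull-back of $E$. By Theorem~\ref{thm:known}\eqref{k:Q}, $E_g$ is extended from $C[t^{\pm1}]$. Thus $g$ lies in the
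image if and only if any one of its vertices does. The image is therefore a union of connected components, and $\delta$ is a Kan fibration.
\end{proof}

\begin{thm}\label{thm:patch}
Let $B$ be any ring, $G$ a reductive $B[t^{\pm1}]$-group, and $E$ a $G$-torsor. Assume that, locally on $B$, the group $G$ is extended from a totally
isotropic group over the coefficient ring, and $E$ is trivial. If $E$ is trivial over $B((t))$, then $E$ is trivial.
\end{thm}
\begin{proof}
Consider $\cP$ and $\cQ\colon C\mapsto E(C[\Delta^\bullet]((t)))$ as simplicial presheaves on smooth affine $B$-schemes. Let $\Sigma$ be the sieve generated
by a Zariski covering over which the assumptions hold. By Lemma~\ref{lem:weq}, $\cP(C)\to\cQ(C)$ is a weak equivalence for all $C$ in $\Sigma$.

A simplicial presheaf that is a point on the empty scheme and has the property in Lemma~\ref{lem:exc} satisfies Zariski
descent~\cite[Proposition 2.1.3 and Theorem 3.2.5]{AHW}. We obtain
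$$
\cP(B)\xrightarrow{\ \sim\ }\operatorname*{holim}_{\Sigma}\cP\xrightarrow{\ \sim\ }\operatorname*{holim}_{\Sigma}\cQ\longleftarrow\cQ(B).
$$
Since $\cQ(B)$ is non-empty, so is $\cP(B)$. A vertex of $\cP(B)$ is a section of $E$.
\end{proof}

\begin{thm}\label{thm:ti}
Let $A$ be any ring, and let $G$ be a totally isotropic, locally translation invariant reductive $R$-group. A $G$-torsor $E$ is trivial in each of the
following cases.
\begin{itemize}
\item[(a)] $E$ is trivial over $F_\eps(A)$ for all $\eps$.
\item[(b)] $E$ is trivial over $F(A)$ and, for some $N$, all $m_i^*E$ are trivial locally on $R$.
\end{itemize}
\end{thm}
\begin{proof}
Choose $N$ that serves both for $G$ and for (b). Let first $n=1$, and put $E'=m_1^*E$. The map $m_1$ extends to homomorphisms $A((x_1))\to R((t))$ and
$A((x_1^{-1}))\to R((t^{-1}))$. So $E'$ is trivial over $R((t))$, and in case (a) also over $R((t^{-1}))$.

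Locally on $R$, the group $m_1^*G$ is extended from $G$. In case (a), therefore, $E'$ extends locally on $R$ to a $G$-torsor over the projective line that
is trivial at $\infty$. By Theorem~\ref{thm:known}\eqref{k:H}, $E'$ is trivial locally on $R$. In case (b) this is assumed. Theorem~\ref{thm:patch} with $B=R$
now shows that $E'$ is trivial. Its restriction to $t=1$ is $E$.

For $n>1$, put $A'=A((x_1^{\eps_1}))\ldots((x_{n-1}^{\eps_{n-1}}))$, with arbitrary signs in case (a) and with all $\eps_i=1$ in case (b).
By the case $n=1$, the torsor $E$ is trivial over $A'[x_n^{\pm1}]$, and hence over
$A[x_n^{\pm1}]((x_1^{\eps_1}))\ldots((x_{n-1}^{\eps_{n-1}}))$. We conclude by induction, with coefficient ring $A[x_n^{\pm1}]$.
\end{proof}

The induction in the next lemma is borrowed from~\cite[\S4]{CGP17}.

\begin{lem}\label{lem:generic}
Let $A=k$ be a field, and let $G$ be a locally translation invariant reductive $R$-group with $p\notin S(\Phi)$ for all components $\Phi$ of its root system.
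A $G$-torsor $E$ over $R$ that is trivial over $F(k)$ is trivial over $K$.
\end{lem}
\begin{proof}
Let $n=1$. Over $K[t^{\pm1}]$, the pull-back $m_1^*E$ is a $G_K$-torsor that is trivial over $K((t))$. It extends to a torsor $E'$ over $K[t]$ that is
trivial at $t=0$. By Theorem~\ref{thm:known}\eqref{k:S}, $H^1(K_s(t),G^{ad})=1$. Hence $E'_{K_s(t)}$ reduces to the centre of the split group $G_{K_s}$.
It then reduces to a split torus, and so is trivial. By Theorem~\ref{thm:known}\eqref{k:BQ} and~\eqref{k:RR}, $E'$ is trivial over $K_s[t]$, and then over $K[t]$.
Now set $t=1$.

In general, the case $n=1$ shows that $E$ is trivial over $k((x_1))\ldots((x_{n-1}))(x_n)$. This field embeds into $k(x_n)((x_1))\ldots((x_{n-1}))$, and we
apply induction over $k(x_n)$.
\end{proof}

\begin{lem}\label{lem:local}
Let $(C,\mathfrak m)$ be a regular local ring containing a field, and let $H$ be a totally isotropic reductive $C$-group. Then generically trivial $H$-torsors over
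$C[t^{\pm1}]$ are trivial.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:known}\eqref{k:N} to $C[t]_{(\mathfrak m,t)}$. It shows that the torsor is trivial over $C[t]_{th}$ for some $h$ with $h(0)\in C^\times$.
Gluing it to the trivial torsor over $C[t]_h$, we extend it to a generically trivial torsor over $C[t]$ that is trivial at $t=0$.
Now use Theorem~\ref{thm:known}\eqref{k:BQ}.
\end{proof}

\begin{lem}\label{lem:reg}
Let $A$ be a regular domain containing a field. Let $G$ be a totally isotropic reductive $R$-group such that $G_K$ is the generic fibre of a loop group over
$R\otimes_Ak$. Then $G$ is locally translation invariant, and every generically trivial $G$-torsor $E$ that is trivial over $F(A)$ is trivial.
\end{lem}
\begin{proof}
The maps $m_i$ are injective. So for suitable $N$ the groups $m_i^*G$ and $G_{R[t^{\pm1}]}$ are generically isomorphic. By Lemma~\ref{lem:inner}(1), they differ by
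a generically trivial $G^{ad}$-torsor. By Lemma~\ref{lem:local}, this torsor is trivial locally on $R$, which proves the first claim.
Consequently, locally on $R$, each $m_i^*E$ is a generically trivial torsor under $G_{R[t^{\pm1}]}$. It is locally trivial by Lemma~\ref{lem:local} again,
and Theorem~\ref{thm:ti}(b) applies.
\end{proof}

\section{Loop groups over Dedekind domains}

We first construct a loop structure over $F(k)$. For the facts on buildings we refer to~\cite{Ti}.

\begin{lem}\label{lem:field}
Let $A=k$ be a field, and let $p$ be admissible for $G$. If $G_{F(k)}$ has isotropic rank $\ge1$, then $G_{F(k)}\cong L(H)_{F(k)}$ for some $N$ prime to $p$ and some
reductive $k$-group $H$ with a $\mu$-action and a $\mu$-stable strictly proper parabolic subgroup.
\end{lem}
\begin{proof}
For a Kummer covering $k'[y_1^{\pm1},\ldots,y_n^{\pm1}]$, put $F_j=k'((y_1))\ldots((y_j))$ and
$$
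\Gamma=\Gal(F_n/F(k))=\mu(k')\rtimes\Gal(k'/k).
$$
The union of all the fields $F_n$ is the maximal tamely ramified extension of $F(k)$ for its henselian valuation of rank $n$. Its absolute Galois group is
pro-$p$, and is trivial if $p=0$. By Theorem~\ref{thm:known}\eqref{k:S}, $G$ splits over some $F_n$. So $G_{F(k)}$ is given by a cocycle
$z\colon\Gamma\to\Aut(G_0)(F_n)$, where $G_0$ is split.

Say that $z$ has \emph{level $j$} if it takes values in $\Aut(G_0)(F_j)$, and the twisted action of $\Gamma$ stabilizes a strictly proper parabolic subgroup $P$ of
$(G_0)_{F_j}$ that is a Borel subgroup on all factors of type $G_2$. Isotropic groups of type $G_2$ over a field are split. So a minimal parabolic subgroup of
$G_{F(k)}$ shows that $z$ has level $n$. We show that the level can be lowered from $j\ge1$ to $j-1$, by enlarging the Kummer covering and changing $z$ within its class.

The twisted action of $\Gamma$ induces an action on the building of $G_0^{ad}$ over $F_j=F_{j-1}((y_j))$. Call a point of the building \emph{$p$-integral} if the
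roots take values in $\ZZ_{(p)}$ on it, in an apartment with a hyperspecial origin. We claim that $\Gamma$ fixes a $p$-integral point.
The building is a product over the components $\Phi$. It suffices to find, in one factor, a $p$-integral point fixed by the stabilizer $\Gamma_\Phi$ of that factor.

The finite group $\Gamma_\Phi$ has a fixed point, so it stabilizes a simplex. It permutes the vertices of this simplex through automorphisms of the extended Dynkin
diagram, and these form a group of order prime to $p$. If $\Phi\ne G_2$, the coefficients of the highest root are also prime to $p$, so all vertices are $p$-integral.
The barycentre of an orbit of vertices is then the required point. If $\Phi=G_2$, then $\Gamma_\Phi$ also fixes the chamber at infinity given by $P$.
So it stabilizes the sector that starts at a fixed point and has this direction, and hence the alcove containing the germ of this sector. The extended diagram has no
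automorphisms, so the hyperspecial vertex of this alcove is fixed. The claim is proved.

After multiplying $N$ by a suitable integer prime to $p$ and enlarging $k'$, the fixed point becomes hyperspecial. The group $G_0^{ad}(F_j)$ is transitive on
hyperspecial vertices. So we may assume that the fixed point is the standard vertex. Then $z$ takes values in its stabilizer $\Aut(G_0)(F_{j-1}[[y_j]])$.

Let $\bar z$ be the reduction of $z$ modulo $y_j$. The kernel of reduction has a complete filtration whose quotients are $F_{j-1}$-vector spaces with semilinear actions
of $\Gamma$. The subgroup of $\Gamma$ acting trivially on $F_{j-1}$ has order prime to $p$. By Hilbert's Theorem 90, these quotients therefore have trivial $H^1$.
Hence $z$ is cohomologous to $\bar z$. The parabolic subgroup $P$ extends over $F_{j-1}[[y_j]]$, and its reduction is stable under the action twisted by $\bar z$.
Thus $\bar z$ has level $j-1$.

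Finally, let $z$ have level $0$. Its restriction to $\Gal(k'/k)$ defines a $k$-form $H$ of $G_0$. Its restriction to $\mu(k')$ defines an action of $\mu$ on $H$,
and $P$ descends to a $\mu$-stable parabolic subgroup of $H$.
\end{proof}

\begin{lem}\label{lem:model}
Let $A$ be a Dedekind domain.
\begin{enumerate}
\item Let $Y$ be a reductive group over $F(A)$, and $Y_k$ a reductive $k$-group with a $\mu$-action. Assume that $Y\cong L(Y_k)$ over the fraction field of $F(A)$.
Then $Y_k$ is the generic fibre of an equivariant object $Y_0$ over $A$ such that $Y\cong L(Y_0)_{F(A)}$.
\item The same holds if $H$ is a reductive $A$-group with a $\mu$-action, $Y$ is an $L(H)$-torsor over $F(A)$, and $Y_k$ is an equivariant $H$-torsor over $k$.
\end{enumerate}
\end{lem}
\begin{proof}
The rings $D_j=A((y_1))\ldots((y_j))$ are Dedekind domains with an action of $\mu$, and $D_n=F(A)\otimes_RR'$. So $Y$ corresponds to an equivariant object $Y_n$ over $D_n$
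whose generic fibre is the pull-back of $Y_k$. Given an object $Y_j$ over $D_j$ with this property, we descend it to such an object over $D=D_{j-1}$.

Write $y=y_j$. The local ring of $D[[y]]$ at the prime ideal $(y)$ contains $k$. So the pull-back of $Y_k$ extends $Y_j$ over this local ring. Spreading out, we extend
$Y_j$ to a $\mu$-stable open subset of $\Spec D[[y]]$ that contains $\Spec D_j$ and the generic point of the divisor $y=0$. The ring $D[[y]]$ is regular of dimension $\le2$.
By Lemma~\ref{lem:equiv}(1), we get an equivariant object $\cY$ over $D[[y]]$. Let $Y_{j-1}$ be its reduction modulo $y$. The generic fibre of $Y_{j-1}$ is the pull-back of $Y_k$,
and $\cY\cong Y_{j-1}\otimes_DD[[y]]$ by Lemma~\ref{lem:equiv}(2).
\end{proof}

The next lemma is an equivariant form of Theorem~\ref{thm:known}\eqref{k:G}. The surface $ss'=\pi$ in its proof comes from the notion of $S$-completeness in~\cite{AHH}.

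\begin{lem}\label{lem:fixed}
Let $A$ be a semilocal Dedekind domain, $H$ a reductive $A$-group with a $\mu$-action, and $Y$ an equivariant $H$-torsor. If $Y^\mu(k)\ne\emptyset$, then $Y^\mu(A)\ne\emptyset$.
\end{lem}
\begin{proof}
Let $y\in Y^\mu(k)$, and let $W$ be the connected component of the smooth $A$-scheme $Y^\mu$ that contains $y$. Put $Z=(H^\mu)^\circ$. Then $W_k=yZ_k$.
The action map $W\times_AZ\to W\times_AW$ is an open and closed immersion, and is bijective on generic fibres. By flatness it is an isomorphism.
If $W\to\Spec A$ is surjective, then $W$ is a generically trivial $Z$-torsor, and Theorem~\ref{thm:known}\eqref{k:G} finishes the proof.

To check surjectivity, we may replace $A$ by a complete discrete valuation ring with separably closed residue field $\kappa$ and uniformizer $\pi$.
The ring $\cO=A[[s,s']]/(ss'-\pi)$ is complete regular local of dimension $2$. Using $y$, glue $Y$ over $\cO[1/s]$ to the trivial equivariant torsor over $\cO[1/s']$.
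By Lemma~\ref{lem:equiv}(1), the result extends to an equivariant torsor $\cY$ over $\cO$.

The closed fibre of $\cY$ is trivial as a torsor, and its $\mu$-action is given by a cocycle $\mu_\kappa\to H_\kappa$. This cocycle lifts to $A$, since the successive
obstructions lie in $H^2(\mu,\Lie H_\kappa)=0$. Let $Y_1$ be the resulting equivariant torsor over $A$. By Lemma~\ref{lem:equiv}(2), $\cY\cong Y_1\otimes_A\cO$. We obtain points
$$
\alpha\in Y_1^\mu(\cO[1/s']),\qquad\beta\in\Isom(Y_1,Y)^\mu(\cO[1/s])
$$
with $\beta(\alpha)=y$ over $\cO[1/\pi]$. They factor through connected components $W_\alpha$ and $W_\beta$ of these smooth $A$-schemes.
Since $\pi$ is invertible in neither $\cO[1/s']$ nor $\cO[1/s]$, both components meet the closed fibre. So both have $A$-points.
Their generic fibres are then geometrically connected, and $W_\alpha\times_AW_\beta$ is connected. Evaluation maps this product into $W$. Hence $W(A)\ne\emptyset$.
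\end{proof}

\begin{lem}\label{lem:loop}
Let $A$ be a Dedekind domain, $G=L(H)$ a totally isotropic loop group, and $E$ a generically trivial $G$-torsor over $R$. If $A$ is semilocal, or if $E$ is trivial over $F(A)$,
then $E$ is trivial.
\end{lem}
\begin{proof}
Let $A$ be semilocal. By Lemma~\ref{lem:model}(2), $E\cong L(Y_0)$ over $F(A)$, where $Y_0^\mu(k)\ne\emptyset$. By Lemma~\ref{lem:fixed}, $E$ is trivial over $F(A)$.
The substitutions $x_i\mapsto x_i^{-1}$ preserve the class of loop groups, so $E$ is trivial over every $F_\eps(A)$. Now apply Theorem~\ref{thm:ti}(a).

For general $A$, this shows that $E$ is trivial Zariski-locally on $\Spec A$. Since the maps $m_i$ are $A$-linear, all $m_i^*E$ are trivial locally on $R$.
So Theorem~\ref{thm:ti}(b) applies.
\end{proof}

\begin{lem}\label{lem:torus}
Let $A$ be a semilocal Dedekind domain. Every reductive $A$-group $H$ with a $\mu$-action has a $\mu$-stable maximal torus.
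\end{lem}
\begin{proof}
This is the Borel--Mostow argument. We use induction on $n$, the case $n=0$ being~\cite[XIV, 3.20]{SGA3}. Let $\nu\cong\mu_N$ be the last factor of $\mu$.
By induction, $(H^\nu)^\circ$ has a $\mu$-stable maximal torus $S$. Its centralizer $Z$ in $H$ is a $\mu$-stable reductive subgroup of maximal rank.
Over $\bar k$, the group $\nu$ is generated by a semisimple automorphism. If $Z$ were not a torus, this automorphism would stabilize a Borel subgroup of $Z_{\bar k}$ and a maximal
torus in it~\cite[Theorem 7.5]{Stb}. It would then fix the sum of the positive coroots, contradicting the maximality of $S$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:ded}]
Isotropic rank $\ge1$ passes from $R$ to $K$, and from $K$ to $F(k)$. Assume that it holds over $F(k)$.

Suppose first that we are given a reductive $A$-group $H$ with a $\mu$-action and a $\mu$-stable strictly proper parabolic subgroup, such that $G\cong L(H)$ over $F(A)$.
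Then $L(H)$ has a strictly proper parabolic subgroup. By Lemma~\ref{lem:inner}(2), $G$ is the twist of $L(H)$ by an $L(H^{ad})$-torsor that is trivial over $F(A)$.
This torsor is generically trivial by Lemma~\ref{lem:generic}, and so it is trivial by Lemma~\ref{lem:loop}. Hence $G\cong L(H)$, and (1) holds.

If $A=k$, such a group $H$ is provided by Lemma~\ref{lem:field}. In general, the case of a field gives $G_{R\otimes_Ak}\cong L(H_k)$, where $H_k$ has a $\mu$-stable strictly proper
parabolic subgroup. By Lemma~\ref{lem:model}(1), $H_k$ extends to an equivariant reductive $A$-group $H$ with $G\cong L(H)$ over $F(A)$. The scheme of parabolic subgroups of $H$ is
projective, so the parabolic subgroup extends over $A$. The extension is $\mu$-stable and strictly proper. This proves (1).

If $A$ is semilocal, Lemma~\ref{lem:torus} gives a $\mu$-stable maximal torus $T$ of $H$, and $L(T)$ is a maximal torus of $G$. The remaining assertions of (2) follow from
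Lemmas~\ref{lem:generic} and~\ref{lem:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The group $G_K$ has isotropic rank $\ge1$. By Theorem~\ref{thm:ded}, $G_{R\otimes_Ak}$ is a loop group, and so is $G$ itself if $\dim A\le1$.
A torsor that is trivial over $F(A)$ is therefore generically trivial, by Lemma~\ref{lem:generic}. Now (1) follows from Lemma~\ref{lem:reg} if $A$ contains a field, and from
Lemma~\ref{lem:loop} if $\dim A\le1$.

In both cases $G$ is locally translation invariant, and hence so is $G_{R\otimes_AB}$. Theorem~\ref{thm:ti}(a), applied over $B$, gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inj}]
Let $E,E'$ be Zariski-locally trivial $G$-torsors over $R$ that are isomorphic over $F(A)$. The group $\Aut(E)$ is Zariski-locally isomorphic to $G_R$, so it satisfies the
assumptions of Lemma~\ref{lem:reg}. Apply that lemma to the $\Aut(E)$-torsor $\Isom(E,E')$.
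\end{proof}

For Theorem~\ref{thm:sharp} we need one more lemma. It uses the ``going down'' principle for fixed points of Koll\'ar and Szab\'o~\cite[Appendix]{RY}.

\begin{lem}\label{lem:wild}
Let $G_0$ be an adjoint simple group of type $\Phi$ over $k_0=\overline{\mathbb F}_p$. Let $M\subset\Aut(G_0)$ be a finite diagonalizable subgroup scheme, and let
$w\in\Aut(G_0)(k_0)$ be an element of order $p$ that centralizes $M$. Assume that $S=(G_0^M)^\circ$ is a non-trivial torus, and that $w$ fixes no non-zero cocharacter of $S$.
Then the conclusion of Theorem~\ref{thm:sharp} holds for $\Phi$ and $p$.
\end{lem}
\begin{proof}
Write $M=\prod_{j=1}^r\mu_{d_j}$, and put $k=k_0(u_1,\ldots,u_r)$. Let $G$ be the twist of $G_0$ by the $M\times\langle w\rangle$-torsor over $k[x]$ with equations
$$
v_j^{d_j}=u_j\quad(1\le j\le r),\qquad z^p-z=x.
$$
The last equation is solvable in $k((x))$. So $G_{k((x))}$ contains the split torus $S$.

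Let $G'$ be the twist of $G_0$ over $\kappa=k_0(x)$ by the last equation alone. Then $M$ acts on $G'$, and $(G'^M)^\circ$ is an anisotropic torus.
A proper parabolic subgroup of $G_{k(x)}$ is an $M$-equivariant rational map from $\Spec\kappa[v_1,\ldots,v_r]$ to the projective scheme of proper parabolic subgroups of $G'$.
Such a map is defined in codimension $1$. Restricting it successively to $v_r=0,\ldots,v_1=0$, we get an $M$-stable proper parabolic subgroup $P\subset G'$ over $\kappa$.

The Levi subgroups of $P$ form a torsor under its unipotent radical. This radical has an $M$-stable filtration whose quotients are vector groups with linear
actions~\cite[XXVI, 2.1]{SGA3}. So $P$ has an $M$-stable Levi subgroup. The canonical cocharacter of this Levi subgroup is non-trivial and fixed by $M$.
This contradicts the anisotropy of $(G'^M)^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
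Let $G_0$ be as in Lemma~\ref{lem:wild}, with a maximal torus $T$ and root lattice $Q$. There are three cases.

\emph{Case 1: $p=2$; or $p=3$ and $\Phi=D_4,F_4,E_6,E_8$; or $p=5$ and $\Phi=E_8$.}
There is $\bar w\in\Aut(\Phi)$ of order $p$ without non-zero fixed vectors. For $p=2$ take $-1$. Otherwise take a Coxeter element of a subsystem of maximal rank whose components
have type $A_{p-1}$; for $D_4$, use the element found for $F_4$, acting on the long roots. Lift $\bar w$ to an automorphism $w$ of $(G_0,T)$, and put $M=T^{\bar w}$.

The character group $Q/(1-\bar w)Q$ of $M$ is killed by $p$, so $M(k_0)=1$. As $w^p\in M(k_0)$, the order of $w$ is $p$. For $v\in Q$ we have
$$
|(1-\bar w)v|^2\ge4\sin^2(\pi/p)\,|v|^2.
$$
In each case the constant exceeds the ratio of the squared lengths of a long and a short root. Since short roots are shortest non-zero vectors of $Q$, no root lies in $(1-\bar w)Q$.
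Hence $(G_0^M)^\circ=T$, and Lemma~\ref{lem:wild} applies.

\emph{Case 2: $p=3$ and $\Phi=E_7$.}
Let $\lambda$ be the minuscule coweight. Its centralizer $Z$ is a Levi subgroup of type $E_6$ with centre $\lambda(\Gm)$, and $Z=(G_0^\sigma)^\circ$ for $\sigma=\lambda(-1)$.
Let $w_Z$ be the longest element of the Weyl group of $Z$. The element $-w_Z$ of $W(E_7)$ sends $\lambda$ to $-\lambda$, and induces the non-trivial diagram automorphism of $E_6$.
Lift it to an element $\tau$ of the normalizer of $T$ that preserves a pinning of $Z$. Then $\tau^2$ lies in $\lambda(\Gm)$ and commutes with $\tau$, so $\tau^2\in\{1,\sigma\}$.
Thus $M'=\langle\sigma,\tau\rangle$ is abelian of order $4$, and $(G_0^{M'})^\circ=(Z^\tau)^\circ$ is of type $F_4$. Case 1 provides $M''$ and $w$ inside this group of type $F_4$.
Apply Lemma~\ref{lem:wild} to $M'\times M''$ and $w$.

\emph{Case 3: $\Phi=A_r$ and $p\mid r+1$.}
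Let $D$ be a central division algebra of degree $(r+1)/p$ over a field $k_1$ of characteristic $p$, and put $k=k_1(u)$. Let $\mathcal A$ be the tensor product of $D$ and the cyclic
Azumaya $k[x]$-algebra with relations $z^p-z=x$, $v^p=u$, $vz=(z+1)v$. Over $k((x))$ it is a $p\times p$ matrix algebra over $D\otimes_{k_1}k((x))$. Over $k(x)$ it is the ring of central
quotients of the skew polynomial ring $D[z][v;z\mapsto z+1]$, which has no zero divisors. So it is a division algebra there, and we take $G=\PGL_1(\mathcal A)$.
\end{proof}

\begin{rem}
The second condition in the definition of admissibility cannot be dropped from Theorems~\ref{thm:ded} and~\ref{thm:reg} either. Let $k$ be algebraically closed of characteristic $p>0$, and let
$C$ be the \'etale covering $z^p-z=x^d$ of $R=k[x^{\pm1}]$, where $d\ge3$ is prime to $p$. This curve has positive genus, so $\operatorname{Pic}(C)\ne0$.
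The Weil restriction of $\Gm$ from $C$ to $R$ therefore has non-trivial, generically trivial torsors.
\end{rem}

\begin{thebibliography}{CGP24}

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[AHW]{AHW} A.~Asok, M.~Hoyois, M.~Wendt, \emph{Affine representability results in $\Aff^1$-homotopy theory I: vector bundles}, Duke Math. J. 166 (2017).

\bibitem[B\v C]{BC} A.~Bouthier, K.~\v Cesnavi\v cius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem[\v C22]{Ce22} K.~\v Cesnavi\v cius, \emph{Problems about torsors over regular rings}, Acta Math. Vietnam. 47 (2022).

\bibitem[\v C24]{Ce24} K.~\v Cesnavi\v cius, \emph{Torsors on the complement of a smooth divisor}, arXiv:2204.08233.

\bibitem[\v CF]{CF} K.~\v Cesnavi\v cius, R.~Fedorov, \emph{Unramified Grothendieck--Serre for isotropic groups}, arXiv:2311.08660.

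\bibitem[CGP12]{CGP12} V.~Chernousov, P.~Gille, A.~Pianzola, \emph{Torsors over the punctured affine line}, Amer. J. Math. 134 (2012).

\bibitem[CGP17]{CGP17} V.~Chernousov, P.~Gille, A.~Pianzola, \emph{A classification of torsors over Laurent polynomial rings}, Comment. Math. Helv. 92 (2017).

\bibitem[CGP24]{CGP24} V.~Chernousov, P.~Gille, A.~Pianzola, \emph{Loop torsors. Theory and applications}, arXiv:2412.07294.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979).

\bibitem[Co]{Co} B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43 (2014).

\bibitem[CoGP]{CoGP} B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[Fe]{Fe} R.~Fedorov, \emph{On the purity conjecture of Nisnevich for torsors under reductive group schemes}, arXiv:2109.10332.

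\bibitem[Gi02]{Gi02} P.~Gille, \emph{Torseurs sur la droite affine}, Transform. Groups 7 (2002); erratum, 10 (2005).

\bibitem[Gi19]{Gi19} P.~Gille, \emph{Groupes alg\'ebriques semi-simples en dimension cohomologique $\le2$}, Lecture Notes in Math. 2238, Springer, 2019.

\bibitem[Gi24]{Gi24} P.~Gille, \emph{Loop torsors and Abhyankar's lemma}, arXiv:2406.16435.

\bibitem[GP]{GP} P.~Gille, A.~Pianzola, \emph{Torsors, reductive group schemes and extended affine Lie algebras}, Mem. Amer. Math. Soc. 226 (2013).

\bibitem[Guo]{Guo} N.~Guo, \emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings}, Transform. Groups 27 (2022).

\bibitem[RR]{RR} M.~S.~Raghunathan, A.~Ramanathan, \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. 93 (1984).

\bibitem[RY]{RY} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o,
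Canad. J. Math. 52 (2000).

\bibitem[Sch]{Sch} M.~Schlichting, \emph{Euler class groups and the homology of elementary and general linear groups}, Adv. Math. 320 (2017).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Cohomologie galoisienne: progr\`es et probl\`emes}, S\'em. Bourbaki, Exp. 783, Ast\'erisque 227 (1995).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[St16]{St16} A.~Stavrova, \emph{Non-stable $K_1$-functors of multiloop groups}, Canad. J. Math. 68 (2016).

\bibitem[St21]{St21} A.~Stavrova, \emph{Torsors of isotropic reductive groups over Laurent polynomials}, Doc. Math. 26 (2021); arXiv:1909.01984.

\bibitem[St22]{St22} A.~Stavrova, \emph{$\Aff^1$-invariance of non-stable $K_1$-functors in the equicharacteristic case}, Indag. Math. 33 (2022).

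\bibitem[Stb]{Stb} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[Sw]{Sw} R.~G.~Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978).

\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

\end{thebibliography}

\end{document}
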